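\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\huge\textbf{Unsplittable Transshipments at Full Capacity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unsplittable transshipment meets given supplies and demands with at most one path per source--sink pair. Debgupta, Morell, and Skutella (2026) asked what can be routed within the arc capacities if a fractional solution exists and the largest demand~$d_{\max}$ may equal the smallest capacity~$c_{\min}$. We show that a constant fraction of the total demand can always be routed. We also show that all demands can be routed in~$O(1+b_{\max}/c_{\min})$ rounds, where~$b_{\max}$ is the largest supply. For arbitrary supplies and~$d_{\max}\leq(1-\varepsilon)c_{\min}$, we reduce the number of rounds from~$(1/\varepsilon)^{\Theta(1/\varepsilon)}$ to a polynomial in~$1/\varepsilon$. All three results rest on a decomposition of transshipments into disjoint trees and light remainders.
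\end{abstract}

\section{Introduction}
\label{sec:introduction}

A feasible network flow may spread a commodity over many paths, and it need not be possible to concentrate each commodity on a single path without exceeding some capacity. Kleinberg~\cite{Kle96} proposed three ways of coping with this: exceed the capacities as little as possible, route the commodities in several rounds, or route only some of them. For a single source, Dinitz, Garg, and Goemans~\cite{DGG} showed that each of the three costs only a constant factor, provided that every demand fits on every arc. We study the last two objectives in networks with many sources.

\paragraph{Unsplittable transshipments.}
Let~$D=(V,A)$ be a digraph with capacities~$c\in\mathbb{R}^A_{>0}$ and balances~$b\colon V\to\mathbb{R}$ summing to zero. The \emph{sources}~$S^+$ are the vertices with positive balance, and the \emph{sinks}~$S^-$ are those with negative balance. Source~$s$ has supply~$b(s)$, and sink~$t$ has demand~$d_t\coloneqq-b(t)$. A \emph{$b$-transshipment} is a flow whose net outflow is~$b(v)$ at every vertex~$v$, and it is \emph{feasible} if it respects~$c$. It is \emph{unsplittable} if it comes with a decomposition into source--sink paths that contains at most one path for each pair. The model is due to Debgupta, Morell, and Skutella~\cite{DMS}.

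We write~$d_{\max}$, $b_{\max}$, and~$c_{\min}$ for the largest demand, the largest supply, and the smallest capacity. Throughout, we assume that a feasible fractional transshipment exists and that the \emph{balance condition}~$d_{\max}\leq c_{\min}$ holds.

\paragraph{Rounds and routable demand.}
A routing in \emph{rounds} partitions the sinks into sets and gives a feasible unsplittable transshipment for each set. Over all rounds, every source must send exactly its supply. The \emph{maximum routable demand} is the largest total demand of a set of sinks that can be served by one feasible unsplittable transshipment without exceeding any supply.

For a single source, five rounds suffice and a~$0.226$ fraction of the demand is routable. There are instances that need three rounds, and instances in which only a~$0.385$ fraction is routable~\cite{DGG}. For many sources, the bounds in~\cite{DMS} need further assumptions. If~$d_{\max}\leq(1-\varepsilon)c_{\min}$, they give~$(1/\varepsilon)^{\Theta(1/\varepsilon)}$ rounds. They also give a constant routable fraction if the supplies are large compared with the demands. For both objectives, the case~$d_{\max}=c_{\min}$ is posed there as an open problem.

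A sink with demand~$c_{\min}$ may fill an arc completely, and then no other flow of its round can use that arc, however small. With a single source, one avoids this conflict by giving large and small demands different rounds. With many sources this fails, because exact supplies can force a large sink to collect tiny amounts along long paths.

\paragraph{Related work.}
For the congestion objective, the main result of~\cite{DMS} makes any transshipment unsplittable while raising each arc flow by less than~$d_{\max}$. Two conjectured strengthenings of the single source version were refuted in 2026. Rybin disproved Goemans' conjecture on costs (see~\cite{BLRT}), and B\'erczi, Liu, Reis, and Tarnawski~\cite{BLRT} disproved the conjecture of Morell and Skutella~\cite{MS} on two-sided bounds. Their versions with error~$O(d_{\max})$, discussed in~\cite{STVZ}, are not addressed here. Our proofs use another result of 2026, the solution of the Koml\'os problem~\cite{GFL,KL}.

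\paragraph{Contribution and outline.}
Our first result answers the question of~\cite{DMS} on the maximum routable demand.

\begin{theorem}\label{thm:demand}
There is an absolute constant~$\rho>0$ such that, in every instance, the maximum routable demand is at least~$\rho\sum_{t\in S^-}d_t$.
\end{theorem}

The second gives a bound on the number of rounds that remains valid for~$d_{\max}=c_{\min}$. It is constant if the supplies satisfy the balance condition too, even only up to a constant factor.

\begin{theorem}\label{thm:rounds}
Every instance can be routed in~$O(1+b_{\max}/c_{\min})$ rounds.
\end{theorem}

The third holds for arbitrary supplies and improves the dependence on the gap exponentially.

\begin{theorem}\label{thm:gap}
If~$d_{\max}\leq(1-\varepsilon)c_{\min}$ with~$0<\varepsilon<1$, the instance can be routed in~$O(\varepsilon^{-19})$ rounds.
\end{theorem}

We do not settle the question on rounds completely: a constant bound for~$d_{\max}=c_{\min}$ and unbounded supplies remains open. Our constants are large, and we claim existence only.

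The common tool is a decomposition theorem (Theorem~\ref{thm:decomposition}). It splits the sinks into constantly many classes. Within a class, each sink gets almost all of its demand through a tree that it shares with no other tree, and the remainders together have very small load. The only conflicts left are between a tree and a remainder that crosses it. We resolve them by letting the remainder use the supply of the tree.

Several ingredients are borrowed. Singular nodes and alternating cycles come from~\cite{DGG}, and serving a whole singular subtree at once comes from~\cite{DMS}. The proportional path decomposition is folklore; it also underlies the randomized rounding of confluent flows in~\cite{CRS}. Repeated halving is a standard use of discrepancy bounds.

Section~\ref{sec:review} reviews the tools. Section~\ref{sec:decomposition} proves the decomposition theorem and Theorem~\ref{thm:gap}. Section~\ref{sec:beyond} proves Theorems~\ref{thm:rounds} and~\ref{thm:demand}, and Section~\ref{sec:conclusion} lists open problems.

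\section{A short review of the rounding tools}
\label{sec:review}

From now on, a \emph{flow}~$f$ is a nonnegative combination of directed paths. Its \emph{mass}~$|f|$ is the sum of the coefficients, and its \emph{load}~$f(v)$ is the mass of the paths containing~$v$. We freely split a path into parallel copies of smaller mass.

\subsection{A network with unit capacities}

Scale so that~$c_{\min}=1$; then all demands are at most~$1$. Take a feasible transshipment with acyclic support, and delete the arcs that it does not use. Replace each arc~$a$ by~$k_a\coloneqq\min\{\lfloor c_a\rfloor,|S^-|\}$ parallel \emph{cells}, and spread its flow evenly over them. Each cell receives at most~$2$.

Let~$N$ be the digraph whose nodes are the sinks, the sources, and the cells, with the following arcs:
\begin{itemize}\itemsep0ex
\item from each sink~$t$ to the cells of all arcs entering~$t$;
\item from each cell of an arc~$(v,w)$ to the cells of all arcs~$(u,v)$;
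\item from each cell of an arc leaving a source~$s$ to~$s$.
\end{itemize}
Thus~$N$ is acyclic, and \emph{its paths run from the sinks to the sources}. The transshipment becomes a flow~$x$ in~$N$ with load at most~$2$ on every cell.

A \emph{routing} of a sink~$t$ is a flow of mass~$d_t$ on paths from~$t$ to sources. Routings for all sinks are \emph{exact} if each source~$s$ receives~$b(s)$ in total. A set of sinks with routings is a \emph{round} if each routing uses at most one path to each source and every cell has total load at most~$1$. Since~$k_a\leq c_a$, a round yields a feasible unsplittable transshipment in~$D$.

\subsection{The Modified DGG Algorithm}

We use the following form of~\cite[Theorems~3 and~7, Remark~5]{DMS}. To obtain it, replace each inner node by an arc and, depending on the choice of~$\Delta$, reverse all arcs.

\begin{theorem}[\cite{DMS}]\label{thm:dms}
Let~$f$ be a flow in an acyclic digraph whose paths run from origins without incoming arcs to terminals without outgoing arcs. Let~$\Delta$ be an upper bound on the amounts leaving the origins, or an upper bound on the amounts entering the terminals. Then there is a flow~$f'$ on the arcs used by~$f$, with the same amount at every origin and terminal, such that
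\begin{enumerate}[(i)]\itemsep0ex
\item $f'(v)\leq f(v)+\Delta$ for every other node~$v$;
\item $f'$ has at most one path for each origin--terminal pair;
\item the pairs that have a path form a forest on the origins and terminals.
\end{enumerate}
\end{theorem}

\subsection{Vector balancing and coloring}

\begin{theorem}[\cite{GFL,KL}]\label{thm:komlos}
There is an absolute constant~$K\geq1$ such that any finite family of vectors of Euclidean norm at most~$1$ has a signed sum of maximum norm at most~$K$.
\end{theorem}

\begin{lemma}\label{lem:split}
For every integer~$k\geq 0$, vectors~$w_t$ of Euclidean norm at most~$\sigma$ can be partitioned into~$2^k$ classes such that the sum of each class is, in every coordinate, at most~$2^{-k}\sum_t w_t+K\sigma$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:komlos} splits any set of these vectors into two parts whose sums are at most half of its sum plus~$K\sigma/2$. Repeat this~$k$ times. The errors add up to at most~$\frac{K\sigma}{2}(1+\frac12+\cdots)\leq K\sigma$.
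\end{proof}

We also use that a loopless digraph with all in-degrees, or all out-degrees, at most~$m$ has a proper coloring with at most~$2m+1$ colors. Indeed, each of its subgraphs has a vertex of degree at most~$2m$.

\section{Private trees and light remainders}
\label{sec:decomposition}

Fix~$\delta\in(0,\frac12]$ and set
\[
\eta\coloneqq\frac{\delta}{2},\qquad \gamma\coloneqq\frac{\delta}{4},\qquad \alpha\coloneqq\frac{\delta^2}{12},\qquad \beta\coloneqq\frac{\alpha^4}{4K^2}.
\]
We construct for each sink~$t$ a routing~$p_t+r_t$, consisting of a \emph{private flow}~$p_t$ and a \emph{remainder}~$r_t$.

\subsection{Description of the algorithm}

\paragraph{Phase 1: separating the sinks.}
We replace the paths of~$x$ by the \emph{proportional decomposition}. Mass~$d_t$ starts at each sink~$t$, and at every node it chooses an outgoing arc with probability proportional to the flow of~$x$ on that arc. This does not change any load. The decomposition is \emph{memoryless}: among the paths through a node, the part after the node is independent of the part up to it.

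Let~$x_t(v)$ be the load of the paths of~$t$, and let~$x_U(v)\coloneqq\sum_{t\in U}x_t(v)$. Call~$t$ \emph{heavy} at a cell~$v$ if~$x_t(v)\geq\beta$, and \emph{light} otherwise. Using Lemma~\ref{lem:classes} below, we partition the sinks into classes~$U$ with the following property.
\begin{enumerate}
\item[($*$)] At each cell, at most one sink of~$U$ is heavy, and the light sinks of~$U$ have total load at most~$3\alpha$.
\end{enumerate}
The other two phases treat each class~$U$ separately and preserve the amount it sends to each source.

\paragraph{Phase 2: making the network thin.}
The \emph{territory}~$T_t$ of~$t\in U$ consists of the cells~$v$ with~$x_t(v)>(1-\gamma)x_U(v)$. Territories are pairwise disjoint, and~$T_t\cup\{t\}$ is spanned by an out-tree rooted at~$t$ (Lemma~\ref{lem:territory}). On each path of~$t$, we replace the part up to its last node in~$T_t\cup\{t\}$ by the corresponding path of this out-tree.

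The \emph{core}~$C_t$ consists of the cells of~$T_t$ on which~$t$ now has load at least~$\eta$. Together with~$t$, they form a subtree with at most~$1/\eta$ leaves. We partition~$C_t$ into directed paths of this subtree that end in leaves, and call these paths the \emph{gates} of~$t$.

Next we extract \emph{segments} from the paths. The first segment of a path of~$t$ starts at its last node in~$C_t\cup\{t\}$ and runs until it reaches a core cell or a source. If it reaches~$C_{t'}$, the next segment starts at the last cell of the path in~$C_{t'}$, and so on.

The segments define a flow in a new digraph~$N'$. Its nodes are the sinks of~$U$, the sources, and, as \emph{inner nodes}, the gates and the cells outside all cores. A gate \emph{represents} its cells, and every other inner node represents itself. We modify the segments as follows.
\begin{itemize}\itemsep0ex
\item A segment that ends in a core cell is made to end in the gate of that cell.
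\item If mass~$e$ ends in a gate~$G$, we choose segments of mass~$e$ that start in the last cell of~$G$, and let them start in~$G$.
\item All other segments that start in~$C_t\cup\{t\}$ are made to start in~$t$.
\end{itemize}
The arcs of~$N'$ are those of the modified segments, and each remembers the arc of~$N$ it came from.

\paragraph{Phase 3: moving the sinks.}
Let~$y$ be the flow in~$N'$, viewed as a flow on arcs. Arcs without flow and isolated nodes are always deleted. Every unfinished sink sits at a node without incoming arcs, its \emph{root}, and its \emph{residual demand} is the outflow there. Initially, each sink is its own root.

A node is \emph{singular} if neither it nor any of its ancestors has two incoming arcs. A singular node is reachable from exactly one root, and we say that the sink at this root \emph{owns} it. To \emph{assign} a flow starting at the root of~$t$ means to subtract it from~$y$ and to prefix it with the path along which~$t$ has moved. While arcs remain, we perform the first applicable step of the following list.
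\begin{enumerate}\itemsep0.3ex
\item \emph{Release.} The residual demand of a sink~$t$ is at most~$\delta$. Assign to~$r_t$ a part of~$y$ that carries this demand to the sources. Then~$t$ is finished.
\item \emph{Pay.} An arc leaves the root of~$t$ such that its head and all descendants of its head have in-degree one. Assign the flow on this arc and this subtree to~$p_t$.
\item \emph{Move.} The root of~$t$ has exactly one outgoing arc. If its head is a source, assign the flow on the arc to~$p_t$, which finishes~$t$. Otherwise, move~$t$ to the head and delete the arc.
\item \emph{Augment.} Start at a root and walk forward through singular nodes to a non-singular node. Leave it backward along a different incoming arc, and walk backward until reaching a root. Leave that root along a different outgoing arc, and continue in the same way until a node repeats. On the resulting cycle, raise~$y$ on forward arcs and lower it on backward arcs by the same amount, until some arc vanishes.
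\end{enumerate}
A sink whose residual demand drops to zero is finished with~$r_t=0$.

\subsection{Analysis of the algorithm}

The first lemma says that little foreign flow meets the cells at which a sink has a large share, regardless of how many such cells there are. It concerns the proportional decomposition, before any rerouting.

\begin{lemma}\label{lem:lastvisit}
Let~$t\in U\subseteq S^-$, and let~$Z$ be a set of cells with~$x_t(v)\geq\theta x_U(v)$ for all~$v\in Z$. Among the paths of~$U$ that meet~$Z$, those of~$t$ make up at least a~$\theta$ fraction of the mass.
\end{lemma}

\begin{proof}
Let~$q_v$ be the probability that a path through~$v$ does not meet~$Z$ after~$v$. It does not depend on the sink of the path. Classifying the paths by their last cell in~$Z$, the two masses are~$\sum_{v\in Z}q_vx_U(v)$ and~$\sum_{v\in Z}q_vx_t(v)$.
\end{proof}

\begin{lemma}\label{lem:classes}
The sinks can be partitioned into~$O(\delta^{-18})$ classes that satisfy~$(*)$.
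\end{lemma}

\begin{proof}
Join two sinks if they are heavy at a common cell. Apply Lemma~\ref{lem:lastvisit} to the cells at which~$t$ is heavy, with~$U=S^-$ and~$\theta=\beta/2$. The paths that meet these cells have mass at most~$2/\beta$, and each neighbor of~$t$ contributes at least~$\beta$. So all degrees are at most~$2/\beta^2$, and~$O(\delta^{-16})$ colors separate the heavy sinks.

For the light sinks, process the cells in topological order. At cell~$v$, consider the paths through~$v$ whose sink is light at~$v$ and that have not been caught before. If their mass~$m_v$ is at least~$\alpha$, call~$v$ a \emph{checkpoint} and \emph{catch} these paths. Let~$m_{v,t}$ be the part of~$m_v$ that belongs to~$t$.

Give sink~$t$ the vector~$(m_{v,t}/m_v)_v$, indexed by the checkpoints. Its entries are at most~$\beta/\alpha$. They sum to at most~$1/\alpha$, since no path is caught twice. Its norm is therefore at most~$\sqrt\beta/\alpha=\alpha/(2K)$. By Lemma~\ref{lem:split}, there is a partition into at most~$4/\alpha$ classes, each of which has at most an~$\alpha$ fraction of the mass caught at any checkpoint.

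Fix such a class and a cell~$u$. Whether a path is caught at~$v$ depends only on its part up to~$v$. By memorylessness, the class has at most an~$\alpha$ fraction of the paths that are caught at~$v$ and visit~$u$ then or later. The paths of the class through~$u$ that are caught at or before~$u$ thus have mass at most~$\alpha x(u)\leq2\alpha$. The other paths through~$u$ whose sink is light at~$u$ have mass less than~$\alpha$. The common refinement of the two partitions satisfies~$(*)$.
\end{proof}

\begin{lemma}\label{lem:territory}
Let~$U$ satisfy~$(*)$ and let~$t\in U$.
\begin{enumerate}[(a)]\itemsep0ex
\item Every cell of~$T_t$ has an in-neighbor in~$T_t\cup\{t\}$.
\item Before and after the rerouting, the paths of~$U\setminus\{t\}$ that meet~$T_t$ have mass at most~$\eta$.
\item After the rerouting, every cell outside the cores has load at most~$\delta$.
\end{enumerate}
\end{lemma}

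\begin{proof}
The ratio~$x_t(v)/x_U(v)$ is a weighted average of the ratios at the in-neighbors of~$v$, which gives~(a). By Lemma~\ref{lem:lastvisit}, the mass in~(b) is initially at most~$\gamma/(1-\gamma)\leq\eta$. The rerouting adds to a path only cells from the territory of its own sink, so~(b) remains true.

For~(c), note that by~$(*)$ all sinks but the one with the largest load contribute at most~$3\alpha$ to a cell. A cell~$v$ outside the territories thus has~$\gamma x_U(v)\leq3\alpha$, that is,~$x_U(v)\leq\delta$, and the rerouting does not raise its load. A cell of~$T_t\setminus C_t$ ends up with load at most~$\eta+3\alpha\leq\delta$.
\end{proof}

\begin{lemma}\label{lem:thin}
Phase~2 is well defined and~$N'$ is acyclic. The flow in~$N'$ sends~$d_t$ out of each~$t\in U$, delivers the same amounts to the sources as the paths of~$U$, and has load at most~$\delta$ on inner nodes. Every~$t$--$s$ path in~$N'$ expands to a~$t$--$s$ path in~$N$, each of whose cells lies in~$C_t$ or is represented by an inner node of the path.
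\end{lemma}

\begin{proof}
A path has at most one segment that ends in~$C_t$, and it has none if it belongs to~$t$. By Lemma~\ref{lem:territory}(b), the segments that end in~$C_t$ have mass~$e_t\leq\eta$. The segments that start in~$C_t\cup\{t\}$ have mass~$d_t+e_t$.

Let~$g$ be the last cell of a gate of~$t$. The paths of~$t$ through~$g$ have mass at least~$\eta$. After~$g$, they follow the out-tree through cells outside the core, and then leave~$T_t$ for good. Their first segments therefore start at~$g$, so there are enough segments to choose from. This gives flow conservation and the stated amounts. Gates have load at most~$\eta$, and Lemma~\ref{lem:territory}(c) bounds the other loads.

Identify each gate with its last cell. An arc of~$N'$ then expands to a directed path of~$N$ with at least one arc, as follows. If it leaves a sink~$t$, we first follow the core of~$t$ to the tail of the remembered arc. We then take the remembered arc. If it enters a gate, we follow the gate to its end. Both remaining claims follow.
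\end{proof}

\begin{lemma}\label{lem:moving}
Phase~3 is well defined and terminates. Each inner node has at most one owner during the run, and~$p_t$ uses only inner nodes owned by~$t$. The remainders have total load at most~$2\delta$ on each inner node. Each source receives private flow from at most one sink with~$r_t\neq0$.
\end{lemma}

\begin{proof}
No arc is ever added. A singular node therefore stays singular, with the same owner, until it is deleted. We maintain the following invariant: at every non-singular inner node, the current load plus the load of the remainders released so far is at most~$\delta$. It holds initially, and the first three steps preserve it.

In a Move step, the residual demand exceeds~$\delta$. If the head is an inner node, it is singular by the invariant, so it becomes a node without incoming arcs.

Suppose that none of the first three steps applies. Then every root has at least two outgoing arcs, and each of them leads to a node of in-degree at least two. The first such node on a forward path is its first non-singular node, and it has a second incoming arc. Hence the walk can always continue. Consecutive arcs of the walk are distinct, so it closes a cycle, which has a backward arc because~$N'$ is acyclic. The augmentation preserves flow conservation, the residual demands, and the amounts entering the sources. It raises the load of a node only if both cycle arcs at that node are forward arcs. The tail of every forward arc is singular, so the invariant is preserved.

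Every step deletes an arc, so the phase terminates. Private flow is assigned only along nodes owned by its sink, apart from a source reached in a Move step. The remainders put load at most~$\delta$ on an inner node while it is non-singular. Afterwards, only the remainder of its owner can use it. Finally, a sink with~$r_t\neq0$ obtains private flow only in Pay steps, and these delete the sources that they reach.
\end{proof}

We can now state the decomposition theorem.

\begin{theorem}\label{thm:decomposition}
For every~$\delta\in(0,\frac12]$, there are exact routings~$p_t+r_t$ in~$N$ and a partition of the sinks into~$O(\delta^{-19})$ classes such that, within each class,
\begin{enumerate}[(a)]\itemsep0ex
\item each~$p_t$ is supported on an out-tree rooted at~$t$, and these trees share no cell;
\item $|r_t|\leq\delta$ for all~$t$, and the remainders have total load at most~$3\delta$ on each cell;
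\item each source receives private flow from at most one sink with~$r_t\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Run the three phases and expand all paths into~$N$. Within each class of Phase~1, draw an arc from~$t$ to~$t'\neq t$ if~$t$ owns a gate of~$t'$ at some time. In-degrees are at most~$1/\eta$, so~$O(1/\delta)$ colors give a proper coloring. The color classes are the final classes.

By Lemmas~\ref{lem:thin} and~\ref{lem:moving}, a cell outside the cores carries private flow only of its owner. A cell of~$C_{t'}$ carries private flow only of~$t'$ and of the owner of its gate, and if these are different sinks, they have different colors. So the private flows of a class share no cell. Sending the same amounts along a spanning out-tree of the support of~$p_t$ gives~(a).

The remainders have load at most~$2\delta$ on inner nodes of~$N'$. A cell of~$C_{t'}$ may carry~$r_{t'}$ in addition. This gives~(b), and~(c) is part of Lemma~\ref{lem:moving}.
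\end{proof}

\subsection{Further observations}

The sinks of a class that have no remainder form a round. If there is a gap between demands and capacities, the same is true of a whole class.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take~$\delta=\varepsilon/4$ in Theorem~\ref{thm:decomposition}. Apply Theorem~\ref{thm:dms} with~$\Delta=\delta$ to the remainders of a class. They then use one path per pair and have load at most~$4\delta$. Whenever a sink has both a remainder path and a private path to the same source, move the flow of the former onto the latter. Each cell carries at most one private flow, whose mass is at most~$1-\varepsilon$. Its load is thus at most~$1-\varepsilon+4\delta=1$.
\end{proof}

\section{Minimum number of rounds and maximum routable demand}
\label{sec:beyond}

Without a gap, we must deal with remainders that cross a nearly full tree. The \emph{trunk} of~$t$ consists of the cells~$v$ with~$p_t(v)>\frac12$. As~$p_t$ lives on an out-tree and has mass at most~$1$, the trunk is empty or a directed path that starts right after~$t$. The \emph{reserve} of~$t$ is the part of~$p_t$ that passes through the last cell of its trunk. It has mass more than~$\frac12$, and all of its paths contain the whole trunk. Flow that arrives at any cell of the trunk can therefore continue along the reserve.

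\subsection{Minimizing the number of rounds}

We prove Theorem~\ref{thm:rounds}. Let~$B\coloneqq\max\{1,b_{\max}\}$, and set
\[
\mu\coloneqq\frac1{32},\qquad\delta\coloneqq\frac{\mu}{4K},\qquad\lambda\coloneqq\Bigl(\frac{\mu}{2K}\Bigr)^2.
\]
Apply Theorem~\ref{thm:decomposition}. In each class, the sinks without a remainder form one round. Let~$U$ be the set of the other sinks of the class. For a source~$s$, let~$h(s)$ be the unique sink of~$U$ that sends private flow to~$s$, if there is one.

\paragraph{Preparing the remainders.}
The next lemma is the only place where the supplies enter the bound.

\begin{lemma}\label{lem:prepare}
Without changing the trees or the total amounts at the sources, we can modify the routings of~$U$ and partition~$U$ into~$O(B)$ sets~$W$ with the following properties, where~$r_W\coloneqq\sum_{t\in W}r_t$.
\begin{enumerate}[(a)]\itemsep0ex
\item $|r_t|\leq\delta$ for all~$t\in W$, and~$r_W(v)\leq4\delta$ for all cells~$v$.
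\item $r_W(s)\leq\mu$ for all sources~$s$.
\item $\sum_{s\in S^+}\min\{r_W(s),p_h(s)\}\leq\mu$ for all~$h\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:dms} with~$\Delta=\delta$ to the remainders. Then move any remainder flow from~$h(s)$ to~$s$ onto the private path to~$s$. This gives~(a), and the pairs~$(t,s)$ with~$r_t(s)>0$ form a forest. Root each of its nontrivial components at a source. Each sink~$t$ then has at most one parent source~$\pi(t)$, and each source has at most one parent sink. Color~$U$ with three colors so that~$t$ and~$h(\pi(t))$ differ whenever the latter exists.

Give sink~$t$ a vector with the entry~$r_t(s)$ for each source~$s$, and the entry
\[
\sum_{s\text{ child of }t}\min\{r_t(s),p_h(s)\}
\]
for each~$h\in U$. Its entries sum to at most~$2\delta$, since each source has~$p_h(s)>0$ for at most one~$h$. In every coordinate, the vectors sum to at most~$B$. By Lemma~\ref{lem:split}, they can be partitioned into~$O(B/\mu)$ classes whose sums are at most~$\mu/2+2K\delta=\mu$. Let the sets~$W$ be the intersections of these classes with the three color classes. Then~(b) holds.

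For~(c), let~$h\in W$ and~$p_h(s)>0$. A sink~$t\in W$ with~$r_t(s)>0$ is not a child of~$s$, by the coloring. So it is the parent of~$s$, and~$r_W(s)=r_t(s)$. The sum in~(c) is therefore the~$h$-coordinate of the sum of the vectors of~$W$.
\end{proof}

Fix one of these sets~$W$. Trunks and reserves refer to the private flows after this preparation.

\paragraph{Taking over remainders.}
We process the cells in topological order. Each unit of remainder flow has a \emph{holder}, initially its own sink. Let~$m_h$ be the mass that~$h\in W$ has taken over so far.

Suppose that the current cell~$v$ lies on the trunk of~$h$ and that~$m_h<\frac14$. We then call~$v$ a \emph{head cell} of~$h$. From every~$t\neq h$, sink~$h$ takes over as much as possible of the flow through~$v$ that~$t$ holds, subject to taking at most~$\lambda$ from~$t$ during the entire process. Taking over mass~$m$ means the following.
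\begin{itemize}\itemsep0ex
\item The flow of~$t$ continues from~$v$ along~$m$ units of the reserve of~$h$, and these units are removed from~$p_h$.
\item Sink~$h$ sends~$m$ units along its trunk to~$v$ and becomes the holder of the rest of the paths.
\end{itemize}
This changes no demand and no amount at a source. If~$t$ still holds flow through~$v$ afterwards, we \emph{record} the arc~$(t,h)$.

At most~$4\delta$ is taken over at one cell, so~$m_h\leq\frac14+4\delta\leq\frac12-\delta$ at all times. In particular, the reserve is never exhausted. The head cells of~$h$ form an initial part of its trunk, its \emph{head}. If the head is not the whole trunk, then~$m_h\geq\frac14$ in the end. Hence the private flows now satisfy
\begin{equation}\label{eq:room}
p_h(v)\leq\tfrac34\qquad\text{for every cell~$v$ outside the head of~$h$.}
\end{equation}

The remainder paths have been cut into \emph{pieces}. A piece held by~$t$ starts at~$t$ or at a head cell of~$t$. It ends at a source, or at a head cell of another sink, its \emph{carrier}. The pieces of~$t$ have total mass~$|r_t|+m_t\leq\frac12$, of which at most~$\lambda$ has any one carrier. If a piece of~$t$ passes through a head cell of~$h\neq t$ without ending there, then~$(t,h)$ is recorded.

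A recorded arc~$(t,h)$ means that~$h$ has taken exactly~$\lambda$ from~$t$. So in-degrees are at most~$1/(2\lambda)$, and the recorded arcs can be colored properly with constantly many colors. Next, give each~$t$ the vector that lists, for every~$h\in W$, the mass of the pieces of~$t$ with carrier~$h$. These vectors have norm at most~$\sqrt\lambda$, and their sum is at most~$\frac12$ in each coordinate. Lemma~\ref{lem:split} splits them into~$32$ classes with sums at most~$\frac1{64}+K\sqrt\lambda=\mu$.

Taking the common refinement, we partition~$W$ into constantly many sets~$X$ such that no recorded arc joins two sinks of~$X$, and every~$h\in W$ carries mass at most~$\mu$ of the pieces of~$X$.

\paragraph{Forming the rounds.}
Fix such a set~$X$. We define an auxiliary acyclic network whose origins are the sinks of~$X$ and whose inner nodes are the cells outside their heads. Its terminals are the sources and one new terminal~$\bar h$ for each~$h\in W$.

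Each piece of a sink~$t\in X$ becomes a path in this network. If it meets the head of~$t$, we drop the part before its last cell there and let the first arc stand for the route from~$t$ along the head. If it has a carrier~$h$, we let it end in~$\bar h$, and its last arc remembers the head cell that it enters. The other cells of the path lie outside the heads of~$X$, because no recorded arc joins two sinks of~$X$.

This flow has load at most~$4\delta$ on inner nodes, and each terminal receives at most~$\mu$. Apply Theorem~\ref{thm:dms} with~$\Delta=\mu$, which gives load at most~$4\delta+\mu$. Flow that arrives at~$\bar h$ is continued from the remembered cell along those units of the reserve of~$h$ that were given to pieces of~$X$. These units may be distributed arbitrarily among the arriving paths. We call the continuations \emph{carried flow}. They lie in the tree of~$h$ and have mass at most~$\mu$. The routings remain exact.

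Join distinct sinks~$t,h\in X$ if~$t$ sends flow to~$\bar h$. By Theorem~\ref{thm:dms}(iii), any~$m\geq1$ sinks span at most~$2m-1$ edges. Every subgraph thus has a vertex of degree at most three, and four colors give a proper coloring. We claim that each color class~$Y$ is a round, after the following repair.

First, if~$t$ sends flow to its own terminal~$\bar t$, move that flow onto its private paths to the same sources. This raises~$p_t$ by at most~$\mu$. Now~$t$ has at most two paths to a source~$s$. One is \emph{direct}, ending in the terminal~$s$ of the auxiliary network. The other ends through the tree of~$h(s)$; it is private if~$h(s)=t$, and runs through the terminal of~$h(s)$ otherwise. If both exist, move the smaller amount onto the path with the larger amount. This at most doubles the flow on every non-private path.

The total direct flow into~$s$ is at most~$r_W(s)$, and the total flow into~$s$ through the tree of~$t$ is at most the value that~$p_t(s)$ had in Lemma~\ref{lem:prepare}. By part~(c) of that lemma, the second repair step raises~$p_t$ by at most~$\mu$ in total. All pairs now have at most one path.

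It remains to bound the load of~$Y$ on a cell~$v$. Suppose first that~$v$ is a head cell of some~$t\in Y$. It is not an inner node of the auxiliary network, it lies in no other tree, and no other sink of~$Y$ sends flow to~$\bar t$. So only~$t$ uses~$v$, and its load is at most~$d_t\leq1$.

Any other cell lies in at most one tree. By~\eqref{eq:room}, its private load is at most~$\frac34+2\mu$. The paths of the auxiliary network add at most~$2(4\delta+\mu)$, and carried flow adds at most~$2\mu$. The total is at most
\[
\tfrac34+6\mu+8\delta\;\leq\;\tfrac34+\tfrac3{16}+\tfrac1{16}\;=\;1.
\]
Thus~$Y$ is a round. Apart from the~$O(B)$ sets of Lemma~\ref{lem:prepare}, every partition used has constantly many parts. This proves Theorem~\ref{thm:rounds}.\qed

\subsection{The maximum routable demand}

We prove Theorem~\ref{thm:demand}. Here supplies are only upper bounds, so a sink that is not served can donate its reserve without receiving anything in return.

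Apply Theorem~\ref{thm:decomposition} with~$\delta=\frac1{16}$. Split each class into three groups: the sinks without a remainder, the other sinks with an empty trunk, and the rest. One of these constantly many groups has a constant fraction of the total demand.

A group of the first kind is a round. A group of the second kind becomes a round as in the proof of Theorem~\ref{thm:gap}, with load at most~$\frac12+5\delta$. So let~$H$ be a group of the third kind. All of its demands lie in~$(\frac12,1]$, and it suffices to serve a constant fraction of its sinks.

\paragraph{Choosing donors.}
If a remainder path of~$t\in H$ meets the trunk of~$t$, replace its part up to the last such cell by the route along the trunk. Apart from these initial parts, the remainder paths have load at most~$3\delta$.

Initially all sinks of~$H$ are \emph{live}. A remainder path of~$t$ is \emph{blocked by}~$h$ if, among the trunks of live sinks other than~$t$, it meets the trunk of~$h$ first. As long as some live sink~$h$ blocks mass at least~$\frac14$, we make~$h$ a \emph{donor}, which is no longer live. We take mass exactly~$\frac14$ of the paths that it blocks and redirect them along its reserve, from the cell at which they reach its trunk.

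Since the trees share no cell, a redirected path is never blocked again. The remainders have total mass at most~$\delta|H|$, so this process creates at most~$4\delta|H|=|H|/4$ donors. Let~$L$ be the set of sinks that are still live. Each of them blocks mass less than~$\frac14$. From now on, blocking refers to~$L$.

Make each sink of~$L$ a donor independently with probability~$\frac12$. \emph{Keep} a sink~$t\in L$ if it is not a donor and at least half of its blocked mass is blocked by donors. These two events are independent, and the second has probability at least~$\frac12$ by symmetry. So some outcome keeps at least~$|L|/4\geq\frac3{16}|H|$ sinks. Fix such an outcome, and discard the routings of all other sinks.

\paragraph{Routing the kept sinks.}
For a kept sink, discard the paths blocked by non-donors. Scale its other blocked paths by a factor of at most two to restore their total mass, and redirect them along the reserves of the donors that block them. Every donor gives away at most~$\frac12$, so its reserve suffices. The paths that are not blocked stay as they are. Hence no source receives more than it received in the exact routings.

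The remainder paths of kept sinks now avoid all trunks of kept sinks, except for their own initial parts. As in the previous subsection, let the first arc of each path stand for its initial part. On the other cells, the remainders have load at most~$6\delta$, plus at most~$\frac12$ in the tree of a donor. Apply Theorem~\ref{thm:dms} with~$\Delta=\delta$. Finally, whenever a kept sink has a remainder path and a private path to the same source, move the flow of the former onto the latter.

Every pair now has at most one path. A cell on the trunk of a kept sink is used by this sink alone, so its load is at most~$1$. Any other cell lies in at most one tree. That tree contributes at most~$\frac12+\delta$ if its sink is kept, and at most~$\frac12$ if its sink is a donor. The load is thus at most~$\frac12+\delta+7\delta=1$. The kept sinks form a round that serves at least a~$\frac3{32}$ fraction of the demand of~$H$. This proves Theorem~\ref{thm:demand}.\qed

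\section{Conclusion and open problems}
\label{sec:conclusion}

Under the balance condition alone, a constant fraction of the demand of any fractionally feasible transshipment instance can be routed unsplittably, just as for a single source. Constantly many rounds suffice if the supplies are~$O(c_{\min})$, or if the demands are bounded away from~$c_{\min}$.

The main open question is whether constantly many rounds suffice when neither of these conditions holds. Our proof breaks down at one step. A sink makes room on its trunk by taking over remainders. If these all lead to one large source, they must be merged into a single path, and the load of that path cancels the room that was gained.

It would also be interesting to bring the constants close to those of~\cite{DGG}, and to extend Theorem~\ref{thm:demand} from total demand to arbitrary profits. The latter needs a new idea for choosing donors, since a sink that blocks many remainders may also carry most of the profit.

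\end{document}
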